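# The Huang algebra ideal, and when Huang's conjecture holds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang's algebra $A^\infty(V)=U^\infty(V)/Q^\infty(V)$ is defined through its action on all lower-bounded generalized $V$-modules. Huang conjectured a generating set for $Q^\infty(V)$, and Addabbo disproved the conjecture for the rank one Heisenberg algebra. We describe $Q^\infty(V)$ in terms of $V$ alone, for every grading-restricted vertex algebra. We show that the conjecture fails for every rational vertex operator algebra, every $C_2$-cofinite one, and every strongly finitely generated one of CFT type with semiprime Zhu algebra. In contrast, it holds for the universal $\mathcal W_{1+\infty}$ algebra at every level, and for a $C_2$-cofinite vertex algebra without a conformal vector.

## 1. Introduction

### 1.1. The conjecture

Let $V\neq0$ be a grading-restricted vertex algebra over $\mathbb C$, and let $\mathbb N=\{0,1,\dots\}$. Put $D=L(-1)+L(0)$. For homogeneous $v$ put $o_s(v)=v_{\operatorname{wt}v-1+s}$, and extend linearly. This mode lowers weights by $s$.

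Following Huang [H1], let $U^\infty$ be the space of column-finite $\mathbb N\times\mathbb N$ matrices with entries in $V$. Write $[v]_{kl}$ for the matrix whose only entry is $v$ in position $(k,l)$. The product is given by $[u]_{km}\diamond[v]_{nl}=\delta_{mn}[u\diamond_{knl}v]_{kl}$, where
$$u\diamond_{knl}v=\sum_{i=0}^n\binom{n-k-l-1}{i}\operatorname{Res}_x x^{n-k-l-1-i}(1+x)^l\,Y((1+x)^{L(0)}u,x)v .$$

For a module $W$, let
$$\Omega_n(W)=\{w: o_s(v)w=0\text{ for all }v\in V,\ s>n\}.$$
Let $Q_{kl}$ be the set of $v\in V$ such that
$$o_{l-k}(v)\,\Omega_l(W)\subset\Omega_{k-1}(W)$$
for every lower-bounded generalized $V$-module $W$. As in [H1, Ad], such a module comes equipped with operators $L_W(0)$ and $L_W(-1)$; see Remark 9 for a variant. The ideal $Q^\infty$ consists of the matrices in $U^\infty$ whose $(k,l)$ entry lies in $Q_{kl}$ for all $k,l$. Huang's algebra is $A^\infty(V)=U^\infty/Q^\infty$.

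Let $O^\circ_{kl}$ be the span of the vectors
$$\operatorname{Res}_x x^{-k-l-p-2}(1+x)^l\,Y((1+x)^{L(0)}u,x)v\qquad(u,v\in V,\ p\in\mathbb N).$$
Put $O_{kl}=O^\circ_{kl}+(D+l-k)V$, and let $O^\infty\subset U^\infty$ consist of the matrices with entries in the spaces $O_{kl}$.

Finally, $J^\infty$ is spanned by the *Jacobi elements*
$$\begin{aligned}&\sum_{j\ge0}(-1)^j\binom pj\Big([v]_{k,n+p-j}\diamond[u]_{n+p-j,l+p}-(-1)^p[u]_{k,l-n+k+p-j}\diamond[v]_{l-n+k+p-j,l+p}\Big)\\&\qquad-\sum_{j\ge0}\binom{\operatorname{wt}v+n-k-1}{j}[v_{p+j}u]_{k,l+p}.\end{aligned}$$
Here $k,l,n,p$ are integers with $k,\,l+p\ge0$, and terms with a negative matrix index are omitted.

**Huang's conjecture** [H1]. *$O^\infty$ and $J^\infty$ generate $Q^\infty$.*

### 1.2. Previous results

Huang proved that $O^\infty$ and the Jacobi elements lie in $Q^\infty$ [H1, H2].

Addabbo [Ad] says that $[v]_{kl}\in Q^\infty$, with $k,l\geq1$, has the *diagonal shift property* if $[v]_{k-1,l-1}\in Q^\infty$. She proved that the conjectured generators have this property. For the rank one Heisenberg algebra she found elements of $Q^\infty$ that do not, one in each position $(n,n)$ with $n\geq 1$. To our knowledge this is the only counterexample in the literature. She also notes that no description of $Q^\infty$ in terms of elements of $V$ is known.

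For a vertex operator algebra (VOA), the spaces $V/O_{kl}$ are the bimodules of Dong and Jiang [DJ]. This was conjectured in [DJ] and established by Li [Li2], Y. Zhu [Zy] and Xu–Han [XH]. Xu [X] constructs twisted and $\phi$-coordinated analogues of Huang's algebra.

### 1.3. New results

**Theorem A.** *Let $V$ be any grading-restricted vertex algebra.*

1. *$O^\infty$ is a two-sided ideal containing $J^\infty$. Hence Huang's conjecture is equivalent to $Q^\infty=O^\infty$.*
2. *A vector $v$ lies in $Q_{kl}$ if and only if, for all $u\in V$,*
$$\sum_{i=0}^k\binom{k-l-1}{i}\operatorname{Res}_x x^{k-l-1-i}(1+x)^l\,Y((1+x)^{L(0)}u,x)v\ \in\ O_{0l}.$$

Thus $Q^\infty$ is the largest left ideal with the same zeroth row as $O^\infty$. For VOAs, part 1 also follows from the results on the Dong–Jiang conjecture cited above. Our proof needs no conformal vector.

The next two theorems extend the failure of the conjecture from one example to large classes. Write $A(V)=V/O_{00}$ for Zhu's algebra and $\omega$ for the conformal vector.

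**Theorem B.** *Let $V$ be a VOA of central charge $c$. Suppose that $\omega$ is algebraic in $A(V)$, with minimal polynomial $p$. Then for every $n\ge1$,*
$$\zeta_n=p\big([\omega]_{nn}-n[\mathbf 1]_{nn}\big)\in Q^\infty\setminus O^\infty .$$
*The element $\zeta_1$ violates the diagonal shift property. If $c\ne0$, so do all the $\zeta_n$, with at most one exception.*

Here powers are taken with $\diamond$, in any bracketing, and the constant term multiplies $[\mathbf 1]_{nn}$.

**Theorem C.** *Let $V$ be a strongly finitely generated VOA of CFT type, with $\omega$ not algebraic in $A(V)$. Suppose that the nilradical of $A(V)$ is killed by a nonzero polynomial in $\omega$; for example, $A(V)$ may be semiprime.*

1. *$Q_{kl}/O_{kl}$ is infinite-dimensional for all $k,l\ge1$.*
2. *If $n\geq1$ and $Q_{n0}=O_{n0}$, then some $[v]_{nn}\in Q^\infty$ violates the diagonal shift property.*

Zhu's algebra is finite-dimensional when $V$ is rational or $C_2$-cofinite [DLM2, DLM3]. Theorems A–C therefore give the following.

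**Corollary.** *Huang's conjecture fails for every rational VOA, for every $C_2$-cofinite VOA, and for every strongly finitely generated VOA of CFT type whose Zhu algebra is semiprime.*

The last class contains the Heisenberg VOAs of every rank and the universal Virasoro VOAs. It also contains the universal affine VOAs and principal $\mathcal W$-algebras at every noncritical level. Their Zhu algebras are polynomial rings or enveloping algebras [FZ, Ar].

Nevertheless, the conjecture is sometimes true.

**Theorem D.** *Huang's conjecture holds for:*

1. *the universal $\mathcal W_{1+\infty}$ VOA at every level $\kappa\in\mathbb C$;*
2. *a $C_2$-cofinite grading-restricted vertex algebra with $\dim V_{(n)}=2$ for all $n\ge0$.*

The first example is finitely generated and of CFT type, its Zhu algebra is a domain, and it is simple for $\kappa\notin\mathbb Z$. So "strongly" cannot be omitted from the Corollary. The second shows that the conformal vector cannot be omitted. We do not know whether the hypothesis on the nilradical in Theorem C can be removed.

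In Section 7 we also show that, for the Heisenberg algebra, Addabbo's elements supply all the missing generators.

## 2. Modules and residues

A *module* means a module for the underlying vertex algebra. A *graded module* is a module $W=\bigoplus_{n\in\mathbb N}W(n)$ with $o_s(v)W(n)\subset W(n-s)$. We allow $W(0)=0$. Clearly $W(l)\subset\Omega_l(W)$.

We use the Jacobi identity in the form
$$\sum_{j\ge0}\binom mj(u_{p+j}v)_{m+n-j}=\sum_{i\ge0}(-1)^i\binom pi\big(u_{m+p-i}v_{n+i}-(-1)^pv_{n+p-i}u_{m+i}\big).\tag{2.1}$$
A *right module* is a space with operators $\mu\mapsto\mu\cdot u_m$, linear in $u$, such that $\mu\cdot u_m=0$ for $m\ll0$, $\mu\cdot\mathbf 1_m=\delta_{m,-1}\mu$, and (2.1) holds with the operators acting on the right.

**Lemma 1.** *In a module, $o_r(u)o_s(v)w=o_{r+s}(y)w$ for some $y\in V$. In a right module, $\mu\cdot o_r(u)\cdot o_s(v)=\mu\cdot o_{r+s}(y)$ for some $y\in V$.*

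*Proof.* This is the standard argument. Let $u,v$ be homogeneous and consider $u_av_bw$. Choose $m$ with $u_{m+i}w=0$ for all $i\ge0$, and take $p=a-m$ and $n=b$ in (2.1). This expresses $u_av_bw$ through single modes applied to $w$ and the vectors $u_{a-i}v_{b+i}w$ with $i>0$. All these operators have the same degree. Now use descending induction on $b$.

For a right module, choose $p$ with $\mu\cdot v_{b+p-i}=0$ for all $i\ge0$. Take $m=a-p$ and $n=b$, and use ascending induction on $a$. ∎

In particular, $o_{l-k}(v)\Omega_l(W)\subset\Omega_k(W)$.

**Lemma 2.** *Every graded module $W$ is a graded submodule of a lower-bounded generalized module $W[T]$ on which $L(0)$ is the degree operator.*

*Proof.* Let $W[T]=\mathbb C[T]\otimes W$ with $\deg T=1$, and set
$$Y(v,x)=Y_W(v,x-\partial_T)=\sum_{i\ge0}\frac{(-\partial_T)^i}{i!}\,\partial_x^iY_W(v,x).$$
The operator $\partial_T$ is locally nilpotent. The Jacobi identity is invariant under simultaneous translation of the two insertion points. Hence $W[T]$ is a graded module containing $W$. Moreover $[T,Y(v,x)]=\partial_xY(v,x)$, so $T$ serves as $L(-1)$. ∎

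Let $\mathcal R=\mathbb C[z^{\pm1},(z-1)^{-1}]$. Write $\operatorname{ord}_0$ and $\operatorname{ord}_\infty$ for the orders of vanishing at $0$ and $\infty$. For $f,\phi\in\mathcal R$ and homogeneous $u$, define operators on $V$ by
$$u[f]=\operatorname{Res}_xf(1+x)Y(u,x),\qquad u\{\phi\}=u[z^{\operatorname{wt}u-1}\phi],$$
where $f(1+x)$ is expanded in $\mathbb C((x))$. Extend linearly in $u$.

The functions $z^{l+1}(z-1)^{-k-l-p-2}$, $p\in\mathbb N$, span the space of $\phi\in\mathcal R$ with $\operatorname{ord}_0\phi>l$ and $\operatorname{ord}_\infty\phi>k$. Hence
$$O^\circ_{kl}=\operatorname{span}\{u\{\phi\}v:\ \operatorname{ord}_0\phi>l,\ \operatorname{ord}_\infty\phi>k\}.\tag{2.2}$$

The next lemma is contained in the computations of [DJ, H1].

**Lemma 3.** *For $w\in\Omega_l(W)$ and $k,n\in\mathbb N$,*
$$o_{l-k}(O_{kl})w=0,\qquad o_{l-k}(u\diamond_{knl}v)w=o_{n-k}(u)\,o_{l-n}(v)w.$$

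*Proof.* Let $\sum_j\phi^\infty_jz^j$ and $\sum_j\phi^0_jz^j$ be the expansions of $\phi\in\mathcal R$ at $\infty$ and at $0$. Then
$$o_s(u\{\phi\}v)w=\sum_j\phi_j^\infty\, o_j(u)o_{s-j}(v)w-\sum_j\phi^0_j\,o_{s-j}(v)o_j(u)w.$$
Indeed, for $\phi=z^a(z-1)^p$ this is (2.1) with $m=\operatorname{wt}u-1+a$, and such functions span $\mathcal R$.

Take $s=l-k$. Only $j\ge-k$ contributes to the first sum, and only $j\le l$ to the second. By (2.2), $o_{l-k}(O^\circ_{kl})w=0$. The derivative formula gives $o_s((D+s)v)=0$. This proves the first claim.

Next, $u\diamond_{knl}v=u\{\phi\}v$ with
$$\phi=z^{l+1}\sum_{i=0}^n\binom{n-k-l-1}{i}(z-1)^{n-k-l-1-i}.$$
Here $\operatorname{ord}_0\phi>l$, and $\phi=z^{n-k}+O(z^{-k-1})$ at infinity. The second claim follows. ∎

## 3. Proof of Theorem A

**Proposition 4.** *If $v\notin O_{kl}$, there are a graded module $W$ and $w\in W(l)$ with $o_{l-k}(v)w\ne0$.*

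The idea of building $W$ from $V^*$ comes from Li's regular representation [Li1, Li2], also used in [Zy, XH]. We give a version that does not use $L(1)$.

*Proof.* **Step 1: operators on functionals.** Let $\mathcal E$ be the space of $\lambda\in V^*$ that vanish on $O^\circ_{jl}$ for some $j$. For $\lambda\in\mathcal E$ and $u\in V$, we have $\lambda\circ u[f]=0$ whenever $f$ vanishes to sufficiently high order at both $0$ and $\infty$.

Put
$$\chi_N=1-\Big(1-\big(\tfrac z{z-1}\big)^N\Big)^N .$$
Then $\operatorname{ord}_0\chi_N\ge N$ and $\operatorname{ord}_\infty(\chi_N-1)\ge N$. So we can define
$$\lambda\cdot u\langle f\rangle=\lambda\circ u[\chi_Nf]\qquad(N\gg0).$$
How large $N$ must be depends only on $\lambda$, $u$ and lower bounds for $\operatorname{ord}_0f$ and $\operatorname{ord}_\infty f$. The result is zero when $\operatorname{ord}_\infty f$ is large.

Write $x=z-1$ and $f^{(j)}=\partial_z^jf/j!$. As operators on $V$,
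$$\sum_{j\ge0}(u_{p+j}y)[f^{(j)}g]=\sum_{i\ge0}(-1)^i\binom pi\Big(u[fx^{p-i}]\,y[gx^i]-(-1)^py[gx^{p-i}]\,u[fx^i]\Big).\tag{3.1}$$
For $f=x^m$ and $g=x^n$ this is (2.1). The general case follows by expanding $f$ and $g$ in $\mathbb C((x))$, since all sums are finite on each vector.

We check that $\lambda\cdot u\langle f\rangle\in\mathcal E$. Let $u$ be homogeneous, and write this functional as $\lambda\circ u[h]$ with $\operatorname{ord}_0h\ge\operatorname{wt}u-1$. The case $p=0$ of (3.1) gives
$$u[h]\,y\{\psi\}=y\{\psi\}\,u[h]+\sum_{j\ge0}(u_jy)\{z^{j+1-\operatorname{wt}u}h^{(j)}\psi\}.$$
The operator $z^j\partial_z^j$ does not decrease the order at $0$ or at $\infty$. Hence $\lambda$ kills the right side when $\operatorname{ord}_0\psi>l$ and $\operatorname{ord}_\infty\psi$ exceeds a bound independent of $y$. By (2.2), $\lambda\circ u[h]\in\mathcal E$.

**Step 2: $\mathcal E$ is a right module under $\lambda\cdot u_m=\lambda\cdot u\langle z^m\rangle$.** Truncation follows from Step 1. The residue theorem gives
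$$\operatorname{Res}_{z=1}\chi_Nz^m=\delta_{m,-1}\qquad(N\gg0),\tag{3.2}$$
which is the vacuum axiom.

For the Jacobi identity, replace $f,g$ in (3.1) by $\chi_Nf,\chi_Ng$ and apply $\lambda$. For large $N$ we have $\lambda\circ u[\chi_Nfx^{p-i}]=\lambda\cdot u\langle fx^{p-i}\rangle$ for all $i\geq0$ at once. This functional is zero for all but finitely many $i$. The same holds for $y$ and $g$.

The left side has only finitely many terms. In each, the difference $(\chi_Nf)^{(j)}\chi_Ng-\chi_Nf^{(j)}g$ vanishes at $0$ and $\infty$ to an order tending to infinity with $N$. Increasing $N$, we therefore obtain
$$\begin{aligned}\sum_j\lambda\cdot(u_{p+j}y)\langle f^{(j)}g\rangle=\sum_i(-1)^i\binom pi\Big(&\lambda\cdot u\langle fx^{p-i}\rangle\cdot y\langle gx^i\rangle\\&-(-1)^p\lambda\cdot y\langle gx^{p-i}\rangle\cdot u\langle fx^i\rangle\Big).\end{aligned}\tag{3.3}$$

The bilinear map $(f_1,f_2)\mapsto\lambda\cdot u\langle ff_1\rangle\cdot y\langle gf_2\rangle$ vanishes when $\operatorname{ord}_\infty f_1$ is large. It thus defines a linear map on $\mathbb C[z_2]((z_1^{-1}))$. In this ring,
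$$\sum_i(-1)^i\binom pi(z_1-1)^{p-i}(z_2-1)^i=(z_1-z_2)^p=\sum_i(-1)^i\binom piz_1^{p-i}z_2^i .$$
So we may replace $x$ by $z$ in the first sum on the right of (3.3), and likewise in the second. Taking $f=z^m$ and $g=z^n$ gives (2.1).

**Step 3: dualize.** Choose $\lambda\in V^*$ with $\lambda(O_{kl})=0$ and $\lambda(v)\ne0$. Put
$$E(j)=\{\lambda\cdot o_{j-k}(u):u\in V\}.$$
Since $\lambda\cdot o_s(u)=\lambda\circ u\{\chi_Nz^s\}$, formula (2.2) shows that $E(j)=0$ for $j<0$. Lemma 1 gives $E(j)\cdot o_s(u)\subset E(j+s)$. Transposing these maps makes $W=\bigoplus_{j\ge0}E(j)^*$ a graded module. Let $w\in W(l)$ be evaluation at $\mathbf 1$.

For homogeneous $y$ we have $L(-1)y\equiv(k-l-\operatorname{wt}y)y$ modulo $O_{kl}$. Iterating gives $Y(y,x)\mathbf 1\equiv(1+x)^{k-l-\operatorname{wt}y}y$. Hence
$$v\{\phi\}\mathbf 1\equiv\operatorname{Res}_{z=1}(z^{k-l-1}\phi)\,v \pmod{O_{kl}}.$$
Now $\lambda\in E(k)$, and (3.2) gives
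$$\big(o_{l-k}(v)w\big)(\lambda)=\lambda\big(v\{\chi_Nz^{l-k}\}\mathbf 1\big)=\lambda(v)\ne0.\qquad∎$$

*Proof of Theorem A.* (1) On a graded module $W$, let $[v]_{kl}$ act as $o_{l-k}(v)$ on $W(l)$ and as zero in the other degrees. By Lemma 3, this action of $U^\infty$ is multiplicative. By Lemma 3 and Proposition 4, the common kernel of these actions is exactly $O^\infty$. So $O^\infty$ is a two-sided ideal.

A Jacobi element acts on $W(l+p)$ as the difference of the two sides of an instance of (2.1). The omitted terms are those passing through a negative degree, and they vanish. Hence $J^\infty\subset O^\infty$.

(2) Let $w\in\Omega_l(W)$. The vector $o_{l-k}(v)w$ lies in $\Omega_k(W)$. It lies in $\Omega_{k-1}(W)$ if and only if every $o_k(u)$ kills it. By Lemma 3, this means that
$$o_l(u\diamond_{0kl}v)w=0\quad\text{for all }u\in V.$$
By Lemma 3, Proposition 4 and Lemma 2, this holds for all lower-bounded generalized $W$ and all $w\in\Omega_l(W)$ exactly when $u\diamond_{0kl}v\in O_{0l}$ for all $u$. ∎

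### Notation for the remaining sections

Put $A_{kl}=V/O_{kl}$, $K_{kl}=Q_{kl}/O_{kl}$ and $A=A_{00}=A(V)$. We use $[v]_{kl}$ also for its class in $A_{kl}$, and set $e_n=[\mathbf 1]_{nn}$.

The algebra $B=\bigoplus_{k,l}A_{kl}$ acts faithfully on the class of graded modules. It is therefore associative, and identities in $B$ can be checked on graded modules. Theorem A says that
$$K_{kl}=\{a\in A_{kl}:A_{0k}\,a=0\}.\tag{3.4}$$
In particular, $\bigoplus K_{kl}$ is a two-sided ideal of $B$, and $K_{0l}=0$.

The column $M_l=\bigoplus_kA_{kl}$ is a graded module, with $o_s(u)$ acting in degree $k$ as left multiplication by $[u]_{k-s,k}$. Indeed, the maps $a\mapsto aw$, for $w\in W(l)$, embed it in a degreewise product of graded modules. These maps also show that $M_l$ is the universal graded module generated by a vector $e_l$ of degree $l$.

For $n\geq1$, the identity map of $V$ induces a surjection $\sigma:A_{nn}\to A_{n-1,n-1}$, as in [DLM1]. Given a graded module $W$, let $W^+(j)=W(j-1)$. Then $a\in A_{nn}$ acts on $W^+(n)$ as $\sigma(a)$ acts on $W(n-1)$. Hence $\sigma$ is an algebra homomorphism. Since $W^+(0)=0$, we also have (compare [DGK])
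$$\sigma(A_{n0}A_{0n})=0.\tag{3.5}$$
An element $a\in K_{nn}$ has the diagonal shift property exactly when $\sigma(a)\in K_{n-1,n-1}$.

## 4. Proof of Theorem B

In Sections 4 and 5, $V$ is a VOA and $L(m)=o_m(\omega)$ on every module. On a graded module, $L(0)$ minus the degree operator commutes with all modes. So $B$ is a $\mathbb C[t]$-algebra, with
$$ta=([\omega]_{kk}-ke_k)\,a=a\,([\omega]_{ll}-le_l)\qquad(a\in A_{kl}).$$
For every polynomial $f$ and $a\in A_{nn}$,
$$\sigma(f(t)a)=f(t-1)\sigma(a).\tag{4.1}$$
For $m\ge1$ put $\ell_m^+=[\omega]_{0m}$ and $\ell^-_m=[\omega]_{m0}$. The Virasoro relations give
$$\ell_m^+\ell_m^-=q_m(t)e_0,\qquad q_m(t)=2mt+\tfrac c{12}(m^3-m).\tag{4.2}$$

*Proof of Theorem B.* After a shift of grading, $V$ is a graded module with nonzero degree zero part. So $A\ne0$ and $\deg p\ge1$.

We have $\zeta_n=p(t)e_n$ in $B$. Since $t$ is central,
$$A_{0n}\zeta_n=p(t)e_0A_{0n}=0.$$
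Thus $\zeta_n\in K_{nn}$ by (3.4).

Let $h$ be a root of $p$ with least real part. Then $p(h-n)\neq0$ for $n\geq1$, so $p(t)$ does not divide $p(t-n)$. Therefore $\sigma^n(\zeta_n)=p(t-n)e_0\ne0$, and $\zeta_n\notin O^\infty$. Since $K_{00}=0$, this also shows that $\zeta_1$ violates the diagonal shift property.

Now let $m=n-1\ge1$, and suppose that $\sigma(\zeta_n)\in K_{mm}$. Then
$$0=\ell_m^+\sigma(\zeta_n)\ell_m^-=p(t-1)q_m(t)e_0.$$
This forces $q_m(h)=0$, that is, $24h=c(1-m^2)$. If $c\ne0$, at most one $m\ge1$ satisfies this equation. ∎

## 5. Proof of Theorem C

Write $\operatorname{GK}$ for Gelfand–Kirillov dimension over $\mathbb C$. We use the following standard facts; see [KL, Chapters 3, 4, 6] and [MR, Chapters 1, 2, 8].

* **(G1)** $\operatorname{GK}$ does not increase on passing to subalgebras, quotients or matrix algebras. It is subadditive on tensor products, and $\operatorname{GK}\mathbb C(t)=1$.
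* **(G2)** If a proper ideal $I$ of $R$ contains a regular element (a non-zero-divisor), then $\operatorname{GK}(R/I)\le\operatorname{GK}(R)-1$.
* **(G3)** (Goldie) Every essential right ideal of a semiprime Noetherian ring contains a regular element.
* **(G4)** Suppose an algebra has an exhaustive $\mathbb N$-filtration by finite-dimensional subspaces, with finitely generated commutative associated graded algebra. Then it is Noetherian and has finite GK dimension.

Assume the hypotheses of Theorem C. For $n=0$, the Noetherian property in the next lemma appears in [Liu].

**Lemma 5.** *Each $A_{nn}$ is Noetherian of finite GK dimension. Each $A_{0n}$ is a finitely generated left $A$-module.*

*Proof.* Let $a^1,\dots,a^r$ be homogeneous strong generators of positive weight. Call $X=o_{s_1}(a^{i_1})\cdots o_{s_m}(a^{i_m})$ a *word of weight* $\sum_j\operatorname{wt}a^{i_j}$. Let $F_dA_{kl}$ be the span of the vectors $Xe_l\in M_l$, where $X$ has weight at most $d$ and $\sum s_j=l-k$.

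By the formula for normally ordered products, a mode of a homogeneous vector $v$ acts on any given vector as a finite combination of words of weight at most $\operatorname{wt}v$. So the filtration is exhaustive. It is multiplicative, because $(Xe_n)(X'e_l)=XX'e_l$ when $X'e_l$ has degree $n$.

The commutator of modes of $a^i$ and $a^j$ is a combination of modes of vectors of weight less than $\operatorname{wt}a^i+\operatorname{wt}a^j$. Thus the letters of a word commute modulo lower filtration. Consequently $\operatorname{gr}A_{kl}$ is spanned by the images of the monomials in commuting variables $x_{i,s}$ whose indices $s$ sum to $l-k$, compatibly with products.

If the positive indices in a monomial sum to more than $l$, its image is zero: move those letters to the right. Every remaining monomial is the product of a monomial in $x_{1,0},\dots,x_{r,0}$ and one of finitely many others. So $\operatorname{gr}A_{kl}$ is a finitely generated $\mathbb C[x_{1,0},\dots,x_{r,0}]$-module.

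The first claim now follows from (G4). The second follows by lifting generators of $\operatorname{gr}A_{0n}$. ∎

For a $\mathbb C[t]$-module $X$, put $\tilde X=\mathbb C(t)\otimes_{\mathbb C[t]}X$. Since $A_{0k}$ is finitely generated over $A$, formula (3.4) localizes:
$$\tilde K_{kl}=\{a\in\tilde A_{kl}:\tilde A_{0k}\,a=0\}.$$
By (4.1), $\sigma$ extends to a surjective $\mathbb C$-algebra homomorphism $\tilde A_{nn}\to\tilde A_{n-1,n-1}$.

The algebra $\tilde A$ is nonzero because $\omega$ is not algebraic. It has finite GK dimension because it is a quotient of $\mathbb C(t)\otimes_{\mathbb C}A$.

It is also semiprime. Indeed, $A$ is Noetherian, so one nonzero polynomial $q$ kills all its $\mathbb C[t]$-torsion. If $a\in A$ and $aAa$ is torsion, then $(qa)A(qa)=0$. So $qa$ lies in the nilradical, and by hypothesis $a$ is torsion.

We also need duality, as in [DJ]. Let $\theta=e^{L(1)}(-1)^{L(0)}$, an involution of $V$ fixing $\mathbf 1$ and $\omega$. The contragredient $W'=\bigoplus W(n)^*$ of a graded module is a graded module [FHL, §5.2]. On it, $[v]_{kl}$ acts as the transpose of $[\theta v]_{lk}$. Hence $[v]_{kl}\mapsto[\theta v]_{lk}$ defines a $\mathbb C[t]$-linear anti-involution $\theta$ of $B$.

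**Proposition 6.** *Let $n\ge1$. If $\tilde K_{n0}=0$, then $\sigma(\tilde K_{nn})\not\subset\tilde K_{n-1,n-1}$.*

*Proof.* Put $R_m=\tilde A_{mm}/\tilde K_{mm}$. These algebras are Noetherian by Lemma 5.

**Step 1: $\operatorname{GK}R_m=\operatorname{GK}\tilde A$ for every $m$.** This is clear for $m=0$, so let $m\geq1$.

The algebra $R_m$ acts faithfully on the right of $\tilde A_{0m}$, by endomorphisms of this finitely generated left $\tilde A$-module. Such endomorphisms lift to a free module of finite rank. So $R_m$ is a quotient of a subalgebra of a matrix algebra over $\tilde A$, and $\operatorname{GK}R_m\le\operatorname{GK}\tilde A$.

Conversely, (4.2) shows that $a\mapsto q_m^{-1}\ell_m^-a\ell_m^+$ is a multiplicative linear map $\tilde A\to R_m$. It is injective, because multiplying its value by $\ell_m^+$ on the left and $\ell^-_m$ on the right gives $q_ma$. This proves the reverse inequality.

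**Step 2: the image $I$ of $\tilde A_{n0}\tilde A_{0n}$ in $R_n$ contains a regular element.** Applying $\theta$ to the hypothesis shows that
$$y\in\tilde A_{0n},\quad y\tilde A_{n0}=0\quad\Longrightarrow\quad y=0.$$
Let $\mathfrak a$ be a nonzero ideal of $R_n$. Then $\tilde A_{0n}\mathfrak a\ne0$, so $\mathfrak b=\tilde A_{0n}\mathfrak a\tilde A_{n0}$ is a nonzero ideal of $\tilde A$. Since $\tilde A$ is semiprime,
$$0\ne\mathfrak b^2=\tilde A_{0n}\,(\mathfrak aI\mathfrak a)\,\tilde A_{n0}.$$
Thus $\mathfrak aI\mathfrak a\neq0$ for every nonzero ideal $\mathfrak a$. It follows that $R_n$ is semiprime and that the left annihilator of $I$ is zero.

For a nonzero right ideal $\mathfrak r$ we get $0\ne\mathfrak rI\subset\mathfrak r\cap I$. So $I$ is essential as a right ideal, and (G3) applies.

**Step 3.** Suppose that $\sigma(\tilde K_{nn})\subset\tilde K_{n-1,n-1}$. By (3.5), $\sigma$ induces a surjection from $R_n/I$ onto the nonzero algebra $R_{n-1}$. Steps 1 and 2 and (G2) give
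$$\operatorname{GK}\tilde A=\operatorname{GK}R_{n-1}\le\operatorname{GK}R_n-1=\operatorname{GK}\tilde A-1.$$
This is impossible, since $\operatorname{GK}\tilde A$ is finite. ∎

*Proof of Theorem C.* Part 2 follows from Proposition 6 by clearing denominators.

For part 1, Proposition 6 with $n=1$ shows that $\tilde K_{10}\ne0$ or $\tilde K_{11}\ne0$.

In any module, $L(-1)w=0$ implies $L(0)w=0$. This follows by descending induction on $j$ from $[L(-1),L(j+1)]=-(j+2)L(j)$. Apply it to $M_l$. The kernel of left multiplication by $[\omega]_{k+1,k}$ on $A_{kl}$ is then killed by $t+k$. So this multiplication gives an injection $\tilde A_{kl}\to\tilde A_{k+1,l}$. Applying $\theta$, right multiplication by $[\omega]_{l,l+1}$ gives an injection $\tilde A_{kl}\to\tilde A_{k,l+1}$.

Both maps preserve the ideal $\bigoplus\tilde K_{kl}$. Hence $\tilde K_{kl}\ne0$ for all $k,l\ge1$. Each such $K_{kl}$ contains a copy of $\mathbb C[t]$, and so is infinite-dimensional. ∎

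**Examples for part 2.** The hypothesis $Q_{n0}=O_{n0}$ holds for every $n$ for the Heisenberg VOAs, the universal Virasoro VOAs, and the universal affine VOAs at noncritical level.

In these cases $M_0$ is the Lie algebra module induced from $A(V)$. By the PBW theorem, its vectors are separated by degree-preserving homomorphisms to the Verma (or Fock) modules whose highest weights lie in any Zariski dense set. Fock modules are irreducible. In the other cases the irreducible Verma modules give such a set, by the Kac and Kac–Kazhdan determinant formulas [KR, KK]. An element of $K_{n0}$ generates a submodule with zero degree zero part. It therefore maps to zero in each of these irreducible modules, so it is zero.

Thus, for all these VOAs, the diagonal shift property fails in every position $(n,n)$ with $n\geq1$.

## 6. Proof of Theorem D

### 6.1. The algebra $\mathcal W_{1+\infty}$

Let $\mathfrak d$ be the Lie algebra of differential operators on $\mathbb C[\tau^{\pm1}]$. It has the basis $X^m_s=\tau^{s+m}\partial_\tau^m$, with $m\in\mathbb N$ and $s\in\mathbb Z$. The Leibniz rule gives
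$$[X^N_r,X^m_s]\in(Ns-mr)X_{r+s}^{N+m-1}+\operatorname{span}\{X^j_{r+s}:j<N+m-1\}.\tag{6.1}$$
Let $\hat{\mathfrak d}$ be its standard central extension, whose cocycle is supported on $r+s=0$. Let $V$ be the vacuum module of level $\kappa$.

By [FKRW], $V$ is a VOA of CFT type, generated by vectors $v^m$ of weight $m+1$ with $o_s(v^m)=X^m_s$. Its Zhu algebra is a polynomial ring, and it is simple for $\kappa\notin\mathbb Z$. As for every universal enveloping vertex algebra, its modules are exactly the restricted $\hat{\mathfrak d}$-modules of level $\kappa$ [DLM4]. By (6.1) with $N=2$, the vectors $v^0,v^1,v^2$ already generate $V$.

Define the *depth* of a monomial in the $X^m_s$ to be the sum of its positive lower indices. Let $\mathfrak n=\operatorname{span}\{X^m_s:s>0\}$, and let $U(\mathfrak n)_{>l}$ be spanned by the monomials of depth greater than $l$. Write $U_\kappa$ for the enveloping algebra of $\hat{\mathfrak d}$ at level $\kappa$. Then
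$$M_l\cong U_\kappa\otimes_{U(\mathfrak n)}\big(U(\mathfrak n)/U(\mathfrak n)_{>l}\big),$$
since both sides are universal graded modules generated by a vector $e_l$ of degree $l$.

Order the $X_s^m$ so that those with $s\le0$ come first, and those with $s>0$ follow in order of increasing $m$. By the PBW theorem, the ordered monomials of depth at most $l$, applied to $e_l$, form a basis of $M_l$. Ordered monomials of greater depth kill $e_l$.

**Claim.** *If $0\ne a\in M_l(k)$ and $k\ge1$, then $X_1^Na\ne0$ for large $N$.*

Write $a=\hat ae_l$, with $\hat a$ a combination of basis monomials. Let $d$ be their greatest length, and let $\bar a\in S(\mathfrak d)$ be the part of length $d$. Choose $N\geq2$ so that $N-1$ exceeds every upper index in $\hat a$, and put $X=X_1^N$. Then
$$Xa=\hat aXe_l+[X,\hat a]e_l .$$
The first term is a combination of basis monomials containing $X$. The second has length at most $d$. Its part of length $d$ is
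$$\sum_y[X,y]\,\frac{\partial\bar a}{\partial y}.\tag{6.2}$$
Here $y$ runs over the variables of $\bar a$, the brackets are taken in $\mathfrak d$, and monomials of depth greater than $l$ are deleted.

Suppose first that no variable of $\bar a$ has a negative lower index. Then every monomial of $\bar a$ has depth $l-k\le l-1$. So $Xa$ has the nonzero part $\bar aX$ of length $d+1$.

Otherwise, choose a variable $y=X^m_s$ of $\bar a$ with $s<0$, and with $m$ maximal for this $s$. Put $y'=X_{s+1}^{N+m-1}$. By the choice of $N$, the variable $y'$ does not occur in $\bar a$. By (6.1), the part of (6.2) divisible by $y'$ is
$$(Ns-m)\,y'\,\frac{\partial\bar a}{\partial y}.$$
This is nonzero because $Ns-m<0$. Its monomials have depth at most $l$ because $s+1\le0$. They do not contain $X$, so they cannot cancel against $\hat aXe_l$. This proves the claim.

Applying the claim $k$ times shows that $A_{0k}a\ne0$. By (3.4), $K_{kl}=0$ for all $k,l$, so $Q^\infty=O^\infty$. ∎

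### 6.2. A $C_2$-cofinite example

Let $C=\mathbb C[\alpha]$ be the commutative vertex algebra with $\operatorname{wt}\alpha=1$ and derivation $\partial\alpha=-\alpha^2$. Thus $Y(\alpha,x)$ is multiplication by $\alpha/(1+x\alpha)$.

The assignment $\alpha\mapsto1/x$ is a homomorphism of differential algebras $C\to\mathbb C((x))$. It defines a one-dimensional graded module $\mathbb C\beta$ in degree zero. Lemma 2 gives a module $P=\mathbb C[T]\beta$ on which $Y(\alpha,x)=(x-\partial_T)^{-1}$.

Let $V=C\oplus P$ be the square-zero extension [LL, §4.8]. For $w,w'\in P$ and $a\in C$, it has
$$Y(w,x)a=e^{xT}Y(a,-x)w,\qquad Y(w,x)w'=0.$$
This is a grading-restricted vertex algebra. The space $V_{(n)}$ has the basis $\xi_n=(-\alpha)^n$ and $\eta_n=T^n\beta/n!$.

We have $L(-1)\xi_n=n\xi_{n+1}$ and $L(-1)\eta_n=(n+1)\eta_{n+1}$. So $L(-1)V$ has codimension three, and $V$ is $C_2$-cofinite. The same formulas show that $V/(D+l-k)V$ is spanned by $\alpha$ and $\beta$, together with $\mathbf 1$ when $k=l$.

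Expanding the vertex operators gives the following maps $V_{(l)}\to V_{(k)}$.

| operator | image of $\xi_l$ | image of $\eta_l$ |
|---|---|---|
| $o_{l-k}(\alpha)$, $k\le l$ | $0$ | $\eta_k$ |
| $o_{l-k}(\alpha)$, $k>l$ | $-\xi_k$ | $0$ |
| $o_{l-k}(\beta)$ | $\eta_k$ | $0$ |

In particular, $o_j(\alpha)$ and $o_j(\beta)$ have no common kernel on $V_{(j)}$. Hence $\Omega_n(V)=\bigoplus_{j\le n}V_{(j)}$. It follows that $o_{l-k}(v)V_{(l)}=0$ for every $v\in Q_{kl}$.

By the table, the two or three spanning vectors above act as linearly independent maps $V_{(l)}\to V_{(k)}$. Therefore $Q_{kl}=(D+l-k)V=O_{kl}$. ∎

## 7. Complements

For the rank one Heisenberg VOA $M(1)$, Addabbo's elements are
$$b_n=[\alpha(-1)\mathbf 1]_{nn}\diamond[\alpha(-1)\mathbf 1]_{nn}-[\alpha(-1)^2\mathbf 1]_{nn}+2n[\mathbf 1]_{nn}.$$
Let $b=\sum_{n\geq0}b_n\in U^\infty$.

**Proposition 7.** *For $V=M(1)$, we have $Q^\infty=O^\infty+b\diamond U^\infty$.*

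*Proof.* By [FLM, Theorem 1.7.3], $M_l=M(1)\otimes\Omega$, where $\Omega=\bigoplus_{j\ge0}\Omega(j)$ is the graded vacuum space. For $j\ge1$, the submodule $M(1)\otimes\Omega(j)$ has zero degree zero part. Every nonzero homogeneous vector of $M(1)\otimes\Omega(0)$ can be carried to a nonzero vector of degree zero. By (3.4),
$$K_{kl}=\bigoplus_{j\ge1}M(1)_{(k-j)}\otimes\Omega(j).$$
The element $b_k$ acts in degree $k$ as $2k-2\sum_{i\geq1}\alpha(-i)\alpha(i)$. On $M(1)_{(k-j)}\otimes\Omega(j)$ this is the scalar $2j$. Hence $K_{kl}=b_kA_{kl}$. ∎

**Remark 8 (Huang's second definition).** In [H2, §3], $U^\infty$ acts on each lower-bounded generalized module through its canonical $\mathbb N$-grading. The common kernel of these actions is exactly $O^\infty$. It contains $O^\infty$ by Lemma 3. Conversely, take any graded module, add a summand with nonzero degree zero part, and apply Lemma 2. The canonical grading of the result is its given grading, so Proposition 4 applies.

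Thus, if this kernel is used in place of $Q^\infty$, Huang's conjecture is true for every $V$, and the Jacobi elements are not needed. The kernel is identified with $Q^\infty$ in [H2, §3]. By Theorem A, that identification is equivalent to the original conjecture, so it does not hold in general.

**Remark 9 (conventions for VOAs).** For a VOA, one may require $L_W(0)$ and $L_W(-1)$ to be the modes of $\omega$. Theorems B, C and D(1) and Proposition 7 remain true under this convention.

To see this, suppose that the $\mathbb C[t]$-torsion of $A_{0l}$ is killed by a nonzero polynomial $q$. This holds in Theorem B with $q=p$, and in Theorem C by Lemma 5. It holds for $\mathcal W_{1+\infty}$ because the PBW basis shows that $A_{0l}$ is torsion-free.

Let $0\neq a\in A_{0l}$. There is a nonzero polynomial $f$ with $a\notin f(t)A_{0l}$. If $a$ is torsion, take $f=q$. Otherwise, the elements $a/(t-h)\in\tilde A_{0l}$, $h\in\mathbb C$, are linearly independent over $\mathbb C$. Since $A_{0l}$ has countable dimension, some $f=t-h$ works.

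Now $M_l/f(t)M_l$ is a lower-bounded generalized module in the stricter sense, and $ae_l\ne0$ in it. These modules can replace those of Lemma 2 in the proof of Theorem A(2). So the two conventions give the same $Q^\infty$ in these cases.
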